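\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\interior}{int}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\I}{\mathcal{I}}

\title{Matching bounds for the same-type lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The same-type lemma of B\'ar\'any and Valtr says that finite sets $X_1,\dots,X_m$ in general position in $\R^d$ contain subsets $Y_i$ of size at least $c(m,d)|X_i|$ such that all transversals of $Y_1,\dots,Y_m$ have the same order type. The best known estimates, due to Bukh and Vasileuski, are $d^{-50d^3}m^{-d^2}\le c(m,d)\le d^dm^{-d}$.

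We show that $c(m,d)=\binom{m}{d}^{-d}d^{\pm O(d)}$, uniformly for all $m>d\ge2$. In particular, $c(m,d)=\Theta_d(m^{-d^2})$ in every fixed dimension. We also show that $\ln(1/c(m,d))$ has order $d\ln\binom md$ in the whole range, including $m=d+1$.

Two ideas from the work of Karasev, Kyn\v{c}l, Pat\'ak, Pat\'akov\'a and Tancer on Pach's selection theorem enter the proofs. The lower bound rests on a signed form of their observation that $d+1$ separations can do the work of $2^d$. The upper bound for $m$ close to $d$ uses their way of bounding solid angles by polar cones.

We also prove a local version of the lemma, whose constant does not depend on $m$.
\end{abstract}

\section{Introduction}

Many positive fraction theorems in discrete geometry are derived from the same-type lemma of B\'ar\'any and Valtr~\cite{BV98}. Its statement needs a few definitions. For $x\in\R^d$ we write $\bar x=(x,1)\in\R^{d+1}$. The \emph{orientation} of points $x_1,\dots,x_{d+1}$ is the sign of $\det(\bar x_1,\dots,\bar x_{d+1})$. A \emph{generic family} is a sequence of pairwise disjoint nonempty finite subsets of $\R^d$ such that any at most $d+1$ points of their union are affinely independent. A \emph{transversal} of a family picks one point from each set. A generic family has \emph{same-type transversals} if, for any $d+1$ of its sets, all transversals of these sets have the same orientation.

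\begin{theorem}[B\'ar\'any and Valtr~\cite{BV98}]\label{t:bv}
For all $m>d\ge1$ there is $c>0$ such that for every generic family $(X_1,\dots,X_m)$ in $\R^d$ there are subsets $Y_i\subseteq X_i$ with $|Y_i|\ge c|X_i|$ for which $(Y_1,\dots,Y_m)$ has same-type transversals.
\end{theorem}

Let $c(m,d)$ be the largest $c$ for which this holds. Adding a singleton to a family shows that $c(m,d)$ is nonincreasing in $m$. Bukh and Vasileuski~\cite{BuV24} proved that
\[
d^{-50d^3}m^{-d^2}\le c(m,d)\le d^dm^{-d}.
\]
These estimates leave the exponent of $m$ undetermined even in the plane. For $m\le 2d$, they place $\ln(1/c(m,d))$ only between $O(d)$ and a quantity of order $d^3\ln d$. We improve both sides, and determine $c(m,d)$ up to a factor $d^{O(d)}$.

\begin{theorem}\label{t:main}
Let $m>d\ge2$. Then
\begin{enumerate}
\item[{\rm(1)}] $c(m,d)\le\Bigl(\dfrac{2\ln(2d+2)}{d+1}\Bigr)^{d/2}$;
\item[{\rm(2)}] $c(m,d)\le 2^d\,d!\,\dbinom{m-2}{d}^{-d}$, provided that $m\ge d+9$; and
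\item[{\rm(3)}] $c(m,d)\ge\Bigl(100\,(d+1)^6\dbinom{m-1}{d}\Bigr)^{-d}$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{c:main}
For all $m>d\ge2$, with absolute implied constants,
\[
\ln\frac1{c(m,d)}=d\ln\binom md+O(d\ln d)
\qquad\text{and}\qquad
\ln\frac1{c(m,d)}=\Theta\Bigl(d\ln\binom md\Bigr).
\]
\end{corollary}

For example, $c(m,2)=\Theta(m^{-4})$, $c(2d,d)=4^{-(1+o(1))d^2}$, and $c(d+1,d)=d^{-\Theta(d)}$.

The construction for (2) is simple. We let $m-1$ of the sets be single points, and we put one point of the last set into every cell of the arrangement of hyperplanes they span. For fixed $d$ this arrangement has $\Theta_d(m^{d^2})$ cells, a fact familiar from the enumeration of order types~\cite{GP86,Alon86}. This observation alone settles the exponent of $m$. Some work is needed to count the cells uniformly in $d$.

The other two bounds build on the paper of Karasev, Kyn\v{c}l, Pat\'ak, Pat\'akov\'a and Tancer~\cite{KKPPT} on Pach's selection theorem. For (1) we adapt their argument that one of several cones is small when the polar cones cover the space. For (3) we use their \emph{corner regions}, by which $d+1$ hyperplanes certify that a point lies in all simplices spanned by transversals of $d+1$ sets. In our setting no such point is given. We therefore add an arbitrary auxiliary point and allow barycentric coordinates of either sign. The number of hyperplanes matters: using $h$ of them for each $(d+1)$-tuple of sets costs a factor of about $h^d$, so $2^d$ separations would cost $2^{d^2}$.

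Solid angles are estimated in Section~\ref{s:angles}, and signed corner regions are introduced in Section~\ref{s:corner}. Parts (1) and (2) of Theorem~\ref{t:main} are proved in Section~\ref{s:upper}. Part (3) and Corollary~\ref{c:main} are proved in Section~\ref{s:lower}. Throughout, we put $D:=d+1$.

\subsubsection*{Other same-type theorems}

The original proof of Theorem~\ref{t:bv} applies the ham sandwich theorem repeatedly and gives $c(m,d)\ge2^{-m^{O(d)}}$. Fox, Pach and Suk~\cite{FPS16} improved this to $2^{-O(d^3m\log m)}$ through a density theorem for semi-algebraic hypergraphs. For $m=d+1$, their density theorem gives $2^{-O(d^2\log d)}$. The idea of treating the sets one at a time with the help of cuttings comes from their paper. The bound of Bukh and Vasileuski~\cite{BuV24} combines polynomial partitions with the Lov\'asz local lemma, and we use the local lemma in the same way as they do.

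Rubin~\cite{Rub24a} independently obtained the lower bound $\Omega_d(m^{-d^2})$ for subsets of a single set. The method of~\cite{BuV24} was later developed into regularity lemmas for semi-algebraic hypergraphs by Rubin~\cite{Rub24b} and by Tidor and Yu~\cite{TY24}; these results treat $d$ as a constant. Recently, Fabila-Monroy, Hahn and Lea\~nos~\cite{FHL26} gave a geometric proof of a density version of the lemma. They also use auxiliary points, which in their case lie inside the simplices.

\subsubsection*{Local version of the same-type lemma}

The binomial coefficient in Theorem~\ref{t:main}(3) is the number of $(d+1)$-tuples containing a given index. If only some of the tuples matter, the constant improves accordingly.

\begin{theorem}\label{t:local}
Let $(X_1,\dots,X_m)$ be a generic family in $\R^d$. Let $\I$ be a collection of $(d+1)$-subsets of $[m]$ such that every index belongs to at most $M$ of them, where $M\ge1$ is an integer. Then there are subsets $Y_i\subseteq X_i$ with
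\[
|Y_i|\ge\bigl(100\,(d+1)^6M\bigr)^{-d}|X_i|
\]
such that $(Y_i)_{i\in I}$ has same-type transversals for every $I\in\I$.
\end{theorem}

Theorem~\ref{t:main}(3) is the case where $\I$ consists of all $(d+1)$-subsets of $[m]$.

\section{Solid angles of sets with same-type transversals}\label{s:angles}

For a closed convex cone $K\subseteq\R^D$ with apex at the origin, the \emph{solid angle} $\omega(K)$ is the fraction of the unit sphere that lies in $K$. The \emph{polar cone} is $K^*=\{u: u\cdot x\le0\text{ for all }x\in K\}$. A cone is \emph{round} if it meets the sphere in a spherical cap. For a finite set $Y\subset\R^d$, let $K(Y)\subset\R^D$ be the convex cone generated by the vectors $\bar y$, $y\in Y$.

\begin{proposition}\label{p:angle}
If a generic family $(Y_1,\dots,Y_D)$ in $\R^d$ has same-type transversals, then for some $i$,
\[
\omega(K(Y_i))\le\frac12\Bigl(\frac{2\ln(2D)}{D}\Bigr)^{d/2}.
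\]
\end{proposition}

We follow the proof of the bound on the minimum solid angle of a simplex in~\cite[Section~2]{KKPPT}, where the use of polar cones is credited to Kallus. The main tool is the following inequality.

\begin{theorem}[Spherical Blaschke--Santal\'o inequality {\cite[eq.~(21)]{GHS03}}]\label{t:bs}
If $K$ is a closed convex cone and $R$ is a round cone with $0<\omega(K)=\omega(R)<\frac12$, then $\omega(K^*)\le\omega(R^*)$.
\end{theorem}

The next lemma takes the place of the normal fan of a simplex.

\begin{lemma}\label{l:cover}
Under the assumptions of Proposition~\ref{p:angle}, the $2D$ cones $\pm K(Y_i)^*$ cover $\R^D$.
\end{lemma}

\begin{proof}
Suppose that $u$ lies in none of them. Then for every $i$ the function $y\mapsto u\cdot\bar y$ takes both signs on $Y_i$, so there is $w_i\in\conv Y_i$ with $u\cdot\bar w_i=0$. As $u\ne0$, we get $\det(\bar w_1,\dots,\bar w_D)=0$. By multilinearity, however, this determinant is a convex combination of determinants of transversals, and these are all positive or all negative.
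\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:angle}]
By Lemma~\ref{l:cover}, one of the cones $K=K(Y_i)$ satisfies $\omega(K^*)\ge1/(2D)$. Clearly $\omega(K)<\frac12$, and we may assume that $\omega(K)>0$. Let $R$ be a round cone with $\omega(R)=\omega(K)$. Let $v$ be its unit axis, let $\theta<\pi/2$ be its angular radius, and put $s=\sin\theta$.

The cone $R^*$ meets the sphere in the cap $\{u:-u\cdot v\ge s\}$, whose measure is at most $e^{-Ds^2/2}$~\cite[Lemma~2.2]{Ball97}. Theorem~\ref{t:bs} thus gives $1/(2D)\le e^{-Ds^2/2}$, that is, $s^2\le2\ln(2D)/D$. The substitution $\sin\varphi=st$ shows that
\[
\int_0^\theta\sin^{d-1}\varphi\,d\varphi
=s^d\int_0^1\frac{t^{d-1}\,dt}{\sqrt{1-s^2t^2}}
\le s^d\int_0^1\frac{t^{d-1}\,dt}{\sqrt{1-t^2}}
=\frac{s^d}{2}\int_0^{\pi}\sin^{d-1}\varphi\,d\varphi .
\]
Hence $\omega(K)=\omega(R)\le s^d/2$, and the bound follows.
\end{proof}

\section{Signed corner regions}\label{s:corner}

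This section prepares the lower bound. We describe the points that can be added to $d+1$ given sets without destroying the same-type property.

Let $\Z=(Z_1,\dots,Z_D)$ be a generic family in $\R^d$ and let $\sigma\in\{-1,1\}^D$. We denote by $G_\sigma(\Z)$ the set of points whose barycentric coordinates have signs $\sigma$ with respect to every transversal of $\Z$. This set is defined by a large number of inequalities, but $D$ of them suffice.

\begin{lemma}[Signed corner regions]\label{l:corner}
If $G_\sigma(\Z)$ is nonempty, then it is an intersection of $D$ open halfspaces, each bounded by a hyperplane spanned by points of $Z_1\cup\dots\cup Z_D$.
\end{lemma}

For $\sigma=(1,\dots,1)$, the proof produces a simplex such that each $Z_i$ lies in the cone opposite to the simplex at its $i$th vertex. These cones are the corner regions of~\cite[Section~3]{KKPPT}. See also Lawrence and Soltan~\cite{LS09} for this case.

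\begin{proof}
For a transversal $z=(z_1,\dots,z_D)$ and a point $x$, define $\lambda_i(x,z)$ by
\[
\bar x=\sum_i\lambda_i(x,z)\,\sigma_i\bar z_i.
\]
So $x\in G_\sigma(\Z)$ if and only if $\lambda_i(x,z)>0$ for all $i$ and $z$. Fix $p\in G_\sigma(\Z)$. For each $j\in[D]$ choose a transversal $z^j$ that minimizes $\lambda_j(p,\cdot)$, and let $f_j$ be the linear functional on $\R^D$ with $f_j(\bar x)=\lambda_j(x,z^j)$. We claim that
\begin{equation}\label{e:corner}
f_j(\sigma_i\bar w)\le0\qquad\text{for all }i\ne j\text{ and }w\in Z_i.
\end{equation}
To see this, let $z'$ be obtained from $z^j$ by replacing its $i$th point with $w$. Applying $f_j$ to the expansion of $\bar p$ with respect to $z'$, we get
\[
\lambda_j(p,z^j)=\lambda_j(p,z')+\lambda_i(p,z')\,f_j(\sigma_i\bar w).
\]
Since $\lambda_i(p,z')>0$, the choice of $z^j$ implies~\eqref{e:corner}.

We show that $G_\sigma(\Z)=\{x:f_j(\bar x)>0\text{ for all }j\}$. The inclusion $\subseteq$ holds by definition. Conversely, suppose that $f_j(\bar x)>0$ for all $j$, but some transversal $z$ has
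\[
t:=-\min_i\frac{\lambda_i(x,z)}{\lambda_i(p,z)}\ge0.
\]
Let the minimum be attained at $j$. Then $\bar x+t\bar p$ is a nonnegative combination of the vectors $\sigma_i\bar z_i$ with $i\ne j$. By~\eqref{e:corner}, $f_j(\bar x+t\bar p)\le0$. This is impossible, because $f_j(\bar x)$ and $f_j(\bar p)$ are both positive.

Finally, the hyperplane $\{x:f_j(\bar x)=0\}$ is spanned by the points $z^j_i$ with $i\ne j$.
\end{proof}

The hyperplanes in Lemma~\ref{l:corner} depend on $\sigma$, and we cannot afford to use them for all $\sigma$ at once. However, $D$ further hyperplanes tell us which $\sigma$ is relevant for a given point. This leads to the following notion.

A \emph{two-stage partition} $T$ of $\R^d$ consists of at most $D$ \emph{primary} hyperplanes and, for each open cell $O$ of their arrangement, at most $D$ \emph{secondary} hyperplanes. The \emph{cells} of $T$ are the open pieces into which each $O$ is cut by its own secondary hyperplanes. We say that $T$ \emph{splits} a set if the set is not contained in a single cell of $T$.

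\begin{lemma}\label{l:test}
For every generic family $\Z=(Z_1,\dots,Z_D)$ there is a two-stage partition $T(\Z)$, with all hyperplanes spanned by points of $Z_1\cup\dots\cup Z_D$, that has the following property. Suppose that $(\Z,Y)$ is a generic family, that $(\Z,\{y\})$ has same-type transversals for some $y\in Y$, and that $T(\Z)$ does not split $Y$. Then $(\Z,Y)$ has same-type transversals.
\end{lemma}

\begin{proof}
Fix a transversal of $\Z$, and let the primary hyperplanes be the facet hyperplanes of the simplex it spans. Their cells $O_\sigma$ correspond to the signs of barycentric coordinates, and $G_\sigma(\Z)\subseteq O_\sigma$. If $G_\sigma(\Z)$ is nonempty, we take the secondary hyperplanes of $O_\sigma$ from Lemma~\ref{l:corner}; otherwise we take none. Thus every nonempty $G_\sigma(\Z)$ is a cell of $T(\Z)$.

By Cramer's rule, replacing the $j$th point of a transversal with $x$ multiplies the orientation by the sign of the $j$th barycentric coordinate of $x$. Hence $(\Z,Y)$ has same-type transversals if and only if $\Z$ has them and $Y\subseteq G_\sigma(\Z)$ for some $\sigma$. Applied to $\{y\}$, this shows that $\Z$ has same-type transversals and that the cell containing $y$ is some $G_\sigma(\Z)$. All of $Y$ lies in this cell, and the lemma follows.
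\end{proof}

\section{Upper bounds}\label{s:upper}

We begin with the bound that does not involve $m$.

\begin{proof}[Proof of Theorem~\ref{t:main}(1)]
By monotonicity we may assume that $m=D$. Let $\mu$ be the probability measure on $\R^d$ obtained from the uniform measure on the upper unit hemisphere of $\R^D$ by central projection to $\{\bar x:x\in\R^d\}$. Then $\mu(\conv Y)=2\omega(K(Y))$ for every finite $Y$.

As $\mu$ is absolutely continuous, its empirical measures almost surely converge to $\mu$ uniformly over all convex sets~\cite{Rao62}. So for every $\eta>0$, large independent samples from $\mu$ give a generic family $(X_1,\dots,X_D)$ with $|X_i\cap C|\le(\mu(C)+\eta)|X_i|$ for all $i$ and all convex polytopes $C$. If subsets $Y_i\subseteq X_i$ have same-type transversals, then Proposition~\ref{p:angle} gives an index $i$ with
\[
\frac{|Y_i|}{|X_i|}\le\Bigl(\frac{2\ln(2D)}D\Bigr)^{d/2}+\eta.
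\]
It remains to let $\eta\to0$.
\end{proof}

For part (2), put $n=m-1$ and $k=n-d\ge8$. Let $p_1,\dots,p_n\in\R^d$ have algebraically independent coordinates. For a $d$-subset $A\subseteq[n]$, let $H_A$ be the hyperplane spanned by $\{p_a:a\in A\}$. We will find many vertices of this arrangement that lie on exactly $d$ hyperplanes. Given sets $A_1,A_2,\dots$, we write $A_J=\bigcap_{j\in J}A_j$.

The next lemma is essentially known. It is part of the description of this arrangement by Athanasiadis~\cite{Ath99}, and the argument with Hall's theorem is standard in coding theory~\cite{DSY14}. We include the short proof.

\begin{lemma}\label{l:hall}
Let $A_1,\dots,A_D$ be $d$-subsets of $[n]$ with $|A_J|\le D-|J|$ for all nonempty $J\subseteq[D]$. Then $H_{A_1},\dots,H_{A_d}$ meet in exactly one point, and this point does not lie on $H_{A_D}$.
\end{lemma}

\begin{proof}
For vectors $v_1,\dots,v_n\in\R^D$, consider the linear functionals $f_i(x)=\det((v_a)_{a\in A_i},x)$. Let $\ell$ be the last coordinate functional. It is enough to show that $\det(f_1,\dots,f_d,\ell)$ and $\det(f_1,\dots,f_D)$ do not vanish when $v_a=\bar p_a$. Both are integer polynomials, homogeneous in each $v_a$. So it suffices to make them nonzero for one choice of the vectors $v_a$.

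Let the $v_a$ be the columns of a $D\times n$ matrix whose entry $(i,a)$ is zero for $a\in A_i$, and whose other entries are algebraically independent. Fix $i$, and take the $d\times d$ submatrix with rows $[D]\setminus\{i\}$ and columns $A_i$. A block of zeros in it with a nonempty set $J$ of rows has at most $|A_{J\cup\{i\}}|\le d-|J|$ columns. By Hall's theorem, the submatrix has a permutation of nonzero entries, and so it is nonsingular. Hence $f_i$ is a nonzero multiple of the $i$th coordinate functional, and both determinants are nonzero.
\end{proof}

Call a sequence $(A_1,\dots,A_t)$ of $d$-subsets of $[n]$ \emph{sparse} if $|A_J|\le d-|J|$ for all $J\subseteq[t]$ with $|J|\ge2$.

\begin{lemma}\label{l:sparse}
For $0\le t<d$, every sparse sequence of length $t$ has at least $\frac12\binom{n-1}d$ sparse extensions of length $t+1$.
\end{lemma}

\begin{proof}
Call $J\subseteq[t]$ \emph{tight} if $|J|\ge2$ and $|A_J|=d-|J|$. A $d$-set $A$ gives a sparse extension unless
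\begin{enumerate}
\item[(a)] $|A\cap A_j|\ge d-1$ for some $j$, or
\item[(b)] $A\supseteq A_J$ for some tight $J$.
\end{enumerate}
Condition (a) excludes at most $(d-1)(1+dk)$ sets.

In (b) we may restrict attention to inclusion-maximal tight sets. If $J$ and $J'$ are tight and $|J\cap J'|\ge2$, then
\[
|A_{J\cup J'}|\ge|A_J|+|A_{J'}|-|A_{J\cap J'}|\ge d-|J\cup J'|,
\]
so $J\cup J'$ is tight. Thus each pair of indices lies in at most one maximal tight set, and $\sum_J\binom{|J|}2\le\binom t2$, where the sum is over these sets. A tight set of size $s$ excludes $\binom{k+s}k$ sets $A$. The ratio $\binom{k+s}k/\binom s2$ is nondecreasing for $s\ge2$, because $(k+s+1)(s-1)\ge(s+1)^2$ when $k\ge6$. Therefore (b) excludes at most $\binom{k+t}k\le\binom{n-1}{d-1}$ sets.

This leaves at least $\binom{n-1}d-(d-1)(1+dk)$ extensions, so it remains to check that
\[
2(d-1)(1+dk)\le\binom{d+k-1}d\qquad\text{for }d\ge2,\ k\ge8.
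\]
For $(d,k)=(2,8)$ this reads $34\le36$. For $k=8$, raising $d$ by one multiplies the left side by at most $\frac{d+1}{d-1}$, and the right side by $\frac{d+8}{d+1}$, which is larger. Raising $k$ by one multiplies the left side by at most $\frac{k+1}k$, and the right side by $\frac{k+d}k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(2)]
Let $(A_1,\dots,A_d)$ be sparse, and let $A_D$ be any $d$-subset different from $A_1,\dots,A_d$. Then the hypothesis of Lemma~\ref{l:hall} holds. Indeed, for $|J|\le2$ it follows from the sets being distinct, and for $|J|\ge3$ we have $|A_J|\le|A_{J\cap[d]}|\le d-(|J|-1)$. Hence $H_{A_1},\dots,H_{A_d}$ meet in a vertex that lies on no other hyperplane of the arrangement. Each such vertex comes from at most $d!$ sequences. By Lemma~\ref{l:sparse}, the number of these vertices is at least
\[
N:=\frac1{2^d\,d!}\binom{m-2}d^{d}.
\]
With respect to a generic linear function, each of them is the unique lowest point of the closure of some cell. So the arrangement has at least $N$ cells.

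Let $X_i=\{p_i\}$ for $i<m$, and let $X_m$ contain one point from each cell, chosen so that the family is generic. Suppose that nonempty subsets $Y_i\subseteq X_i$ have same-type transversals. Then $Y_i=\{p_i\}$ for $i<m$, and no hyperplane $H_A$ separates two points of $Y_m$. Therefore $|Y_m|=1\le|X_m|/N$.
\end{proof}

\begin{remark}
The unequal sizes are not essential. Replacing the points with tiny clusters makes all the sets $X_i$ equally and arbitrarily large, and it does not change the best fraction~\cite[Section~2]{BuV24}.
\end{remark}

\section{Lower bound}\label{s:lower}

We choose the sets $Y_i$ at random and independently, in such a way that any given two-stage partition is unlikely to split them. Lemma~\ref{l:test} then lets us pass from single points to the sets $Y_i$, one index at a time.

\subsection{Cuttings for two-stage partitions}

\begin{proposition}\label{p:cut}
Let $X\subset\R^d$ be a nonempty finite set, let $\T$ be a finite collection of two-stage partitions whose hyperplanes avoid $X$, and let $r\ge2$ be an integer. There is a random subset $Y\subseteq X$ such that always
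\[
|Y|\ge\tfrac12\,(4eD^2r)^{-d}\,|X|,
\]
and every $T\in\T$ splits $Y$ with probability at most $d(d+3)/r$.
\end{proposition}

The proof uses Clarkson's random sampling method~\cite{Cla88}; see also~\cite[Section~6.5]{Mat02}. The minimax step plays the role of the reweighting argument of Chazelle and Welzl~\cite{CW89}. The point to be checked is that the second stage costs only a factor $D^{O(d)}$, although a single partition may have exponentially many secondary hyperplanes.

We recall the bottom-vertex triangulation of a $d$-dimensional polytope $P$. For a face $F$, let $b(F)$ be its lexicographically smallest point. A \emph{flag} is a chain of faces $P=F_0\supset F_1\supset\dots\supset F_d$ with $\dim F_k=d-k$. The simplices $\conv\{b(F_0),\dots,b(F_d)\}$, taken over all flags with $b(F_k)\notin F_{k+1}$ for every $k<d$, triangulate $P$. We call them the \emph{simplices of $P$}.

Suppose that $P$ is given as an intersection of finitely many closed halfspaces. Given a flag, we can choose among them, for each $k\in[d]$, a halfspace $h_k$ whose boundary contains $F_k$ but not $F_{k-1}$. Then
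\[
L_k:=\partial h_1\cap\dots\cap\partial h_k=\aff F_k
\qquad\text{and}\qquad F_k=P\cap L_k,
\]
where $L_0=\R^d$. We call $(h_1,\dots,h_d)$ a \emph{code} of the flag.

\begin{lemma}\label{l:flags}
Let $B$ be a $d$-simplex and let $\HH$ be a finite set of closed halfspaces such that $P=B\cap\bigcap\HH$ is $d$-dimensional.
\begin{enumerate}
\item[{\rm(1)}] For every simplex $\Delta$ of $P$ there is $\HH_0\subseteq\HH$ with $|\HH_0|\le d(d+3)/2$ such that $\Delta$ is a simplex of every polytope $P'$ with $P\subseteq P'\subseteq B\cap\bigcap\HH_0$.
\item[{\rm(2)}] If a flag of $P$ and a flag of another $d$-polytope have a common code, then the interiors of the two polytopes intersect.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take a flag giving $\Delta$, and a code $(h_1,\dots,h_d)$ chosen from $\HH$ and the facet halfspaces of $B$. For $0\le k<d$, let $W_k$ be the convex set of points of $B\cap L_k$ that are lexicographically smaller than $b(F_k)$. It is disjoint from $\bigcap\HH$, while all halfspaces of $\HH$ contain $b(F_k)$. By Helly's theorem in $L_k$, the set $W_k$ is already disjoint from the intersection of some at most $d-k$ members of $\HH$. Let $\HH_0$ consist of these members, for all $k$, together with those $h_k$ that belong to $\HH$. Then $|\HH_0|\le d+d(d+1)/2$.

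For $P'$ as in the statement, the hyperplanes $\partial h_k$ support $P'$. So $P'\cap L_k$ is a face of $P'$. It contains $F_k$ and avoids $W_k$, hence it has dimension $d-k$ and bottom vertex $b(F_k)$. Moreover, $b(F_k)\notin L_{k+1}$ for $k<d$. These faces therefore form a flag of $P'$ that gives $\Delta$.

(2) Let $g_j$ be the signed distance from $\partial h_j$, positive inside $h_j$. The functions $g_1,\dots,g_d$ are affine coordinates in $\R^d$. Let $x(\tau)$ be the point with $g_j=\tau^{d+1-j}$ for all $j$; it depends only on the code and on $\tau$. Choose $w_k$ in the relative interior of $F_k$. Then $g_j(w_k)=0$ for $j\le k$, and $g_{k+1}(w_k)>0$ for $k<d$. Solving the resulting triangular system, we see that for small $\tau>0$ the barycentric coordinate of $x(\tau)$ at $w_k$ is positive, of order $\tau^{d-k}$. So $x(\tau)\in\interior P$ for all small $\tau>0$. The same holds for the other polytope.
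\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:cut}]
By the minimax theorem, it is enough to find, for each probability distribution $\nu$ on $\T$, one subset $Y$ of the required size with $\nu\{T:T\text{ splits }Y\}\le d(d+3)/r$.

Fix a simplex $B$ with $X\subset\interior B$. The hyperplanes of all $T\in\T$ and the facet hyperplanes of $B$ form an arrangement with finitely many vertices. We perturb $X$ so that it avoids all hyperplanes spanned by these vertices, without moving any point to a different cell of this arrangement.

Let $T_1,\dots,T_r$ be independent samples from $\nu$. For $x\in X$ and $R\subseteq[r]$, let $P_R(x)$ be the intersection of $B$ with the closures of the cells of $T_t$, $t\in R$, that contain $x$. Let $\Delta_R(x)$ be the simplex of $P_R(x)$ that contains $x$ in its interior. It exists and is unique thanks to the perturbation. We abbreviate $P(x)=P_{[r-1]}(x)$ and $\Delta(x)=\Delta_{[r-1]}(x)$.

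\emph{The simplices are rarely split.} By Lemma~\ref{l:flags}(1), there are at most $d(d+3)/2$ indices $t$ with $\Delta_{[r]\setminus\{t\}}(x)\ne\Delta_{[r]}(x)$. By symmetry, $\Delta(x)\ne\Delta_{[r]}(x)$ with probability at most $d(d+3)/(2r)$. If the two simplices coincide, then $T_r$ does not split $\interior\Delta(x)$. Since $T_r$ is independent of $\Delta(x)$, the quantity
\[
\kappa(x):=\nu\{T:T\text{ splits }\interior\Delta(x)\}
\]
has expectation at most $d(d+3)/(2r)$. Fix $T_1,\dots,T_{r-1}$ for which the average of $\kappa$ over $X$ is at most this value. Then at least half of the points $x\in X$ have $\kappa(x)\le d(d+3)/r$.

\emph{There are few simplices.} Any two of the polytopes $P(x)$ are equal or have disjoint interiors. By Lemma~\ref{l:flags}(2), a code determines the polytope, hence also the flag and the simplex. So it suffices to count codes.

Each halfspace of a code has a \emph{source}, which is $B$ or one of $T_1,\dots,T_{r-1}$. There are $r^d$ choices for the $d$ sources. The chosen sources have at most $dD$ primary hyperplanes altogether. These cut $\R^d$ into at most $\sum_{i\le d}\binom{dD}i\le(eD)^d$ cells, and $\interior P(x)$ lies in one of them. Once this cell is chosen, we know which secondary hyperplanes of each source are relevant. Each source then offers at most $2D$ hyperplanes, that is, at most $4D$ halfspaces. Altogether, the number of distinct simplices $\Delta(x)$ is at most
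\[
r^d\,(eD)^d\,(4D)^d=(4eD^2r)^d.
\]

By the pigeonhole principle, some simplex $\Delta(x)$ with $\kappa(x)\le d(d+3)/r$ contains at least $\frac12(4eD^2r)^{-d}|X|$ points of $X$ in its interior. These points form the required set $Y$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:local}}

Choose a point $q$ such that $(\{q\},X_1,\dots,X_m)$ is a generic family. For $i\in[m]$, let $\T_i$ be the finite collection of the partitions $T(\Z)$ from Lemma~\ref{l:test}, where $\Z$ ranges over all generic families of $D$ subsets of $\{q\}\cup\bigcup_{j\ne i}X_j$. By genericity, the hyperplanes of these partitions avoid $X_i$.

Put $r=4D^4M$ and $\varepsilon=d(d+3)/r$. Let $Y_1,\dots,Y_m$ be independent random sets, where $Y_i$ is given by Proposition~\ref{p:cut} for $X_i$ and $\T_i$. Then always
\[
|Y_i|\ge\tfrac12(16eD^6M)^{-d}|X_i|\ge(100D^6M)^{-d}|X_i|.
\]
For $I\in\I$, let $E_I$ be the event that $(Y_i)_{i\in I}$ does not have same-type transversals. We claim that
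\begin{equation}\label{e:prob}
\Pr[E_I]\le D\varepsilon.
\end{equation}

To simplify notation, let $I=[D]$. Let $y_i$ be the lexicographically smallest point of $Y_i$, and for $0\le s\le D$ consider the family
\[
\mathcal F_s=(\{q\},Y_1,\dots,Y_s,\{y_{s+1}\},\dots,\{y_D\}).
\]
The family $\mathcal F_0$ consists of singletons, so it has same-type transversals. For $s\ge1$, let $\Z_s$ be obtained from $\mathcal F_s$ by omitting $Y_s$. Up to order, $\mathcal F_{s-1}=(\Z_s,\{y_s\})$ and $\mathcal F_s=(\Z_s,Y_s)$. By Lemma~\ref{l:test}, the same-type property passes from $\mathcal F_{s-1}$ to $\mathcal F_s$ unless $T(\Z_s)$ splits $Y_s$.

The partition $T(\Z_s)$ belongs to $\T_s$ and depends only on the sets $Y_j$ with $j\ne s$. It is therefore independent of $Y_s$, and it splits $Y_s$ with probability at most $\varepsilon$. So with probability at least $1-D\varepsilon$, the family $\mathcal F_D=(\{q\},Y_1,\dots,Y_D)$ has same-type transversals. This proves~\eqref{e:prob}.

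The event $E_I$ is mutually independent of the events $E_J$ with $J\cap I=\emptyset$, and at most $DM-1$ other sets $J\in\I$ meet $I$. Using $d(d+3)\le\frac98D^2$, we get
\[
e\cdot D\varepsilon\cdot DM=\frac{e\,d(d+3)}{4D^2}\le\frac{9e}{32}<1.
\]
By the symmetric Lov\'asz local lemma~\cite[Corollary~5.1.2]{AS16}, with positive probability none of the events $E_I$ occurs. This proves Theorem~\ref{t:local}, and with it Theorem~\ref{t:main}(3).\qed

\subsection{Proof of Corollary~\ref{c:main}}

Write $\Lambda=\ln(1/c(m,d))$ and $\beta=\ln\binom md$. Theorem~\ref{t:main}(3) gives $\Lambda\le d\beta+O(d\ln d)$. For $m\ge d+9$ we have $\binom md\le D^2\binom{m-2}d$, so Theorem~\ref{t:main}(2) gives
\begin{equation}\label{e:lam}
\Lambda\ge d\beta-Cd\ln d
\end{equation}
with an absolute constant $C$. For $m\le d+8$ we have $\beta\le8\ln(d+8)$ and $\Lambda\ge0$, so~\eqref{e:lam} holds as well if $C$ is large enough. This proves the first estimate.

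Since $\beta\ge\ln D$, we also get $\Lambda=O(d\beta)$. If $\beta\ge2C\ln d$, then $\Lambda\ge d\beta/2$ by~\eqref{e:lam}. In the remaining case it suffices to show that $\Lambda=\Omega(d\ln d)$. For $d\ge4$ this follows from Theorem~\ref{t:main}(1). For $d\le3$ we use $c(m,d)\le\frac12$, which is seen by taking $d$ singletons and a pair of points separated by the hyperplane they span.\qed

\subsection{Final remark}

Theorem~\ref{t:main} does not determine the factor $d^{O(d)}$. For instance, it places $c(d+1,d)$ between $d^{-(6+o(1))d}$ and $d^{-(1/2-o(1))d}$.

Also, the construction for Theorem~\ref{t:main}(2) needs the freedom to choose different sets $X_i$. It gives no bound for the variant in which $Y_1,\dots,Y_m$ are disjoint subsets of one large set $X$. For this variant the exponent of $m$ is still only known to lie between $d$ and $d^2$~\cite{BuV24,Rub24a}.

\begin{question}
Fix $d\ge2$. What is the largest fraction $c$, as a function of $m$, such that every sufficiently large set $X$ in general position in $\R^d$ contains $m$ disjoint subsets of size at least $c|X|$ with same-type transversals?
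\end{question}

\begin{thebibliography}{99}

\bibitem{Alon86} N.~Alon, The number of polytopes, configurations and real matroids, \emph{Mathematika} 33 (1986), 62--71.

\bibitem{AS16} N.~Alon and J.~H. Spencer, \emph{The Probabilistic Method}, 4th ed., Wiley, 2016.

\bibitem{Ath99} C.~A. Athanasiadis, The largest intersection lattice of a discriminantal arrangement, \emph{Beitr. Algebra Geom.} 40 (1999), 283--289.

\bibitem{Ball97} K.~Ball, An elementary introduction to modern convex geometry, in \emph{Flavors of Geometry}, Cambridge Univ. Press, 1997, 1--58.

\bibitem{BV98} I.~B\'ar\'any and P.~Valtr, A positive fraction Erd\H{o}s--Szekeres theorem, \emph{Discrete Comput. Geom.} 19 (1998), 335--342.

\bibitem{BuV24} B.~Bukh and A.~Vasileuski, New bounds for the same-type lemma, \emph{Electron. J. Combin.} 31(2) (2024), P2.60.

\bibitem{CW89} B.~Chazelle and E.~Welzl, Quasi-optimal range searching in spaces of finite VC-dimension, \emph{Discrete Comput. Geom.} 4 (1989), 467--489.

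\bibitem{Cla88} K.~L. Clarkson, A randomized algorithm for closest-point queries, \emph{SIAM J. Comput.} 17 (1988), 830--847.

\bibitem{DSY14} S.~H. Dau, W.~Song and C.~Yuen, On the existence of MDS codes over small fields with constrained generator matrices, \emph{Proc. IEEE Int. Symp. Inform. Theory}, 2014.

\bibitem{FHL26} R.~Fabila-Monroy, B.~Hahn and J.~Lea\~nos, Blow-ups of order types of positive density, arXiv:2606.07806, 2026.

\bibitem{FPS16} J.~Fox, J.~Pach and A.~Suk, A polynomial regularity lemma for semialgebraic hypergraphs and its applications in geometry and property testing, \emph{SIAM J. Comput.} 45 (2016), 2199--2223.

\bibitem{GHS03} F.~Gao, D.~Hug and R.~Schneider, Intrinsic volumes and polar sets in spherical space, \emph{Math. Notae} 41 (2003), 159--176.

\bibitem{GP86} J.~E. Goodman and R.~Pollack, Upper bounds for configurations and polytopes in $\R^d$, \emph{Discrete Comput. Geom.} 1 (1986), 219--227.

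\bibitem{KKPPT} R.~Karasev, J.~Kyn\v{c}l, P.~Pat\'ak, Z.~Pat\'akov\'a and M.~Tancer, Bounds for Pach's selection theorem and for the minimum solid angle in a simplex, \emph{Discrete Comput. Geom.} 54 (2015), 610--636.

\bibitem{LS09} J.~Lawrence and V.~Soltan, The intersection of convex transversals is a convex polytope, \emph{Beitr. Algebra Geom.} 50 (2009), 283--294.

\bibitem{Mat02} J.~Matou\v{s}ek, \emph{Lectures on Discrete Geometry}, Springer, 2002.

\bibitem{Rao62} R.~Ranga Rao, Relations between weak and uniform convergence of measures with applications, \emph{Ann. Math. Statist.} 33 (1962), 659--680.

\bibitem{Rub24a} N.~Rubin, Improved bounds for point selections and halving hyperplanes in higher dimensions, arXiv:2403.00412, 2024.

\bibitem{Rub24b} N.~Rubin, An efficient regularity lemma for semi-algebraic hypergraphs, arXiv:2407.15518, 2024.

\bibitem{TY24} J.~Tidor and H.-H.~H. Yu, Multilevel polynomial partitioning and semialgebraic hypergraphs: regularity, Tur\'an, and Zarankiewicz results, arXiv:2407.20221, 2024.

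\end{thebibliography}

\end{document}
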